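\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\def\ip#1{\left\langle #1 \right\rangle}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cZ{{\mathcal Z}}
\def\bH{{\bf H}}
\def\bW{{\bf W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Breakdown of Localization in One Dimension]{The Breakdown of Anderson
Localization in One Dimension with Rapidly Decaying Hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
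We show that in one dimension Anderson localization can fail at all energies
for an i.i.d.\ potential and periodic hopping which decays as fast as one
wishes. For Baire generic hopping with any prescribed summable decay, quantum
site percolation on $\Z$ almost surely has purely singular continuous spectrum.
The same spectral type occurs in Anderson models with translation invariant
hopping and a suitable unbounded potential. With two sites per period it occurs
for every non-constant atomic distribution, and for the symmetric Bernoulli
distribution at all strengths of the disorder.
\end{abstract}
\maketitle

\section{Introduction}

Independent disorder localizes a quantum particle on the line. For nearest
neighbor hopping this is a theorem \cite{KS}, which extends to Bernoulli
potentials \cite{CKM} and to strips \cite{KLS}. Here we show that it becomes
false once the hopping is allowed a tail, however rapidly that tail is required
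to decay.

The general localization theorems come in two kinds. Those of the first kind
allow hopping of infinite range, but ask for some regularity of the
distribution of the potential. Examples are the fractional moment results
\cite{AM,ASFH} and the one-dimensional results of \cite{JM}. (See \cite{YO} for
an early conjecture on such models, and \cite{SS} for the absence of absolutely
continuous spectrum.) Those of the second kind allow discrete distributions,
but use special properties of the kinetic term. After the work of Bourgain and
Kenig \cite{BK}, localization at the spectral edge was proved for the Bernoulli
model on $\Z^2$ \cite{DS}, on $\Z^3$ \cite{LZ}, and recently in all dimensions
\cite{LLZ}. Strong disorder with many values is treated in \cite{Im}. Closest
to our subject is the work of Liu, Shi and Zhang \cite{LSZ}, who prove edge
localization for the Bernoulli model on $\Z$ with a class of hoppings of
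infinite range, by way of unique continuation.

It is natural to regard both sets of assumptions as technical, and to expect
localization for all exponentially decaying periodic hoppings and all
non-constant distributions. In particular one expects it at large disorder and,
as recorded in \cite[\S4.3]{SA}, at every spectral edge. This expectation is
wrong. Let $g$ be any positive summable function on $\N=\{0,1,2,\dots\}$. We
prove that each of the following operators almost surely has \emph{purely
singular continuous spectrum}.
\begin{enumerate}
\item[(a)] The matrix $t(x-y)$ restricted to a random subset of $\Z$, in which
sites are kept independently with a given probability $0<p<1$. Here $t$ is a
Baire generic real even sequence with $t(n)=o(g(|n|))$.
\item[(b)] The Anderson Hamiltonian $T+V$ on $\ell^2(\Z)$, where
$T(x,y)=t(x-y)$ is generic in the same sense and $V$ is i.i.d.\ with a suitable
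law on $\N$.
\item[(c)] The operators $T+\lambda V$ for all $\lambda\neq0$, where the $V(x)$
are independent fair coin tosses and $T$ is a suitable real symmetric matrix of
period two with $T(x,y)=O(g(|x-y|))$.
\item[(d)] The operator $T+V$, where $V$ is i.i.d.\ with any given non-constant
purely atomic law, and $T$ is a suitable matrix of period two, with the same
decay, whose own spectrum is purely absolutely continuous.
\end{enumerate}
To our knowledge these are the first examples of singular continuous spectrum
for an i.i.d.\ potential added to a periodic, exponentially decaying hopping.
Such spectrum was known for decaying randomness \cite{DSS} and on certain
non-periodic trees \cite{AW}. The random dimer model exhibits transport
\cite{JSS}, but its spectrum is pure point.

Our starting point is a phenomenon met by Schenker and Aizenman in their study
of decorated graphs \cite[\S4.2]{SA}. A repeated finite structure can carry
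eigenfunctions which do not feel the rest of the graph, and these give
eigenvalues of infinite multiplicity. In one dimension \emph{all}
eigenfunctions of a random operator may be of this kind, because a pattern of
the potential which blocks propagation, however rare, cuts the line into finite
``cages''. If the distribution is atomic, every cage has infinitely many exact
copies. An arbitrarily weak hopping term of long range then mixes their
eigenfunctions, as in Lifshitz's picture of an impurity band \cite{Li}. The
perturbed operator again has finite range and splits into larger cages, so the
process can be repeated. If $F(T)$ denotes the expected sum of the squared
atoms of the spectral measure, one step produces $T'$, as close to $T$ as we
please, with
\begin{equation}\label{eq:intro}
 F(T') \ \le \ \tfrac12\,F(T) \ + \ \mbox{a small error}\;.
\end{equation}
A category argument, modeled on Simon's Wonderland theorem \cite{Si}, turns this
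into $F=0$ for generic $T$.

The two families of Hamiltonians which we use are described in
\S\ref{sec:cages}. The main result (Theorem~\ref{thm:main}) and the precise form
of eq.~\eqref{eq:intro} are proved in \S\ref{sec:splitting}. Statements (a)--(d)
are derived in \S\ref{sec:examples}.

\section{Caged Hamiltonians}\label{sec:cages}

We work in $\ell^2(\Z;\C^q)$ with $q=1$ or $2$. We call $x\in\Z$ a cell and
$(x,i)$, $1\le i\le q$, a site. Let $(S\psi)(x)=\psi(x-1)$. A \emph{hopping
operator} is a sum $T=\sum_n t(n)S^n$ with real $q\times q$ matrices
$t(-n)=t(n)^{\top}$. We fix a summable function $g:\N\to(0,\infty)$ and set
\begin{equation}
 \|T\|_g \ := \ \sup_n \ \|t(n)\|/g(|n|)\;.
\end{equation}
Convergence in this norm implies convergence in operator norm.

The potential consists of independent variables $V(x,i)$ with values in the
circle $\overline\R=\R\cup\{\infty\}$, where $V(x,i)$ has law $\mu_i$. Sites with
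$V=\infty$ are deleted, and
\begin{equation}
 H \ := \ T+V
\end{equation}
denotes the self-adjoint operator obtained by compression to the remaining
sites. Functions of $H$ are extended by zero on the deleted sites. For $v\in\R$
we write $Q_v$ for the projection onto the sites at which $V=v$.

We treat two cases in parallel. In each we specify a set $\cF_o$ of hopping
operators of finite range, and a class of \emph{admissible} laws $\mu=(\mu_i)$.
\begin{enumerate}
\item[(I)] $q=1$, and $\cF_o$ consists of all hopping operators of finite
range. The law is admissible if it is purely atomic and
$0<\mu_1(\{\infty\})<1$. In this case we put $A=B=1$.
\item[(II)] $q=2$, and $\cF_o$ consists of the projections $T=A^*A$, where
\begin{equation}
 U=\begin{pmatrix}A\\B\end{pmatrix}:\ \ell^2(\Z;\C^2)\ \to\
 \ell^2(\Z)\oplus\ell^2(\Z)
\end{equation}
is unitary and is a Laurent polynomial in $S$ with real matrix coefficients.
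The laws are admissible if they are purely atomic measures on $\R$, both have
an atom at $0$, and
\begin{equation}\label{eq:half}
 \mu_1(\{v\})+\mu_2(\{v\}) \ \le \ 1 \qquad\mbox{for all } v\in\R\;.
\end{equation}
\end{enumerate}
In both cases $\cF$ is the closure of $\cF_o$ in the norm $\|\cdot\|_g$. It is a
complete separable metric space, and ``generic'' will mean ``in a dense
$G_\delta$ subset''. In case (I), $\cF$ consists of all hopping operators with
$t(n)=o(g(|n|))$. In case (II) it consists of projections, that is, of
operators with two flat bands. Such operators, and their construction from
local rotations, are familiar in the physics literature \cite{VMD,Cr,DAMF}.

The first property we need is that there are many ways to move within $\cF_o$.

\begin{lem}\label{lem:deform}
Let $T\in\cF_o$, and let $w=\sum_m w_mS^m$ be a finite sum with real scalar
coefficients. There are $T_\eps\in\cF_o$ such that, as $\eps\to0$,
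$\|T_\eps-T\|_g\to0$ and
\begin{equation}\label{eq:deform}
 T_\eps \ = \ T+\eps\,(A^*wB+B^*w^*A)+O(\eps^2)\;.
\end{equation}
In case {\rm (II)}, $\Ran T_\eps=\ker B_\eps$ with
$B_\eps=B-\eps w^*A+O(\eps^2)$.
\end{lem}

\begin{proof}
In case (I) take $T_\eps=T+\eps(w+w^*)$. In case (II) multiply $U$ on the left,
in any order, by the finitely many unitaries
\begin{equation*}
 \begin{pmatrix}\cos(\eps w_m)&\sin(\eps w_m)\,S^m\\
 -\sin(\eps w_m)\,S^{-m}&\cos(\eps w_m)\end{pmatrix}\;.
\end{equation*}
The rows of the product are $A_\eps=A+\eps wB+O(\eps^2)$ and $B_\eps$. The range
of $T_\eps=A_\eps^*A_\eps$ as a Laurent polynomial is bounded independently of
$\eps$, so $\|T_\eps-T\|_g\to0$.
\end{proof}

The second property is that disorder cuts these operators into finite pieces.

\begin{lem}\label{lem:cage}
Let $T\in\cF_o$ and let $\mu$ be admissible. Almost surely, the space on which
$H$ acts is an orthogonal sum of finite dimensional subspaces which consist of
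finitely supported functions and are invariant under $H$ and under every $Q_v$.
In case {\rm (II)} they are also invariant under $T$. The eigenvalues of $H$ lie
in a non-random countable set $\cE$.
\end{lem}

\begin{proof}
In case (I) let $R$ be the range of $T$. Runs of $R$ deleted sites occur
infinitely often in both directions, and they disconnect the chain.

In case (II) the vectors $A^*\delta_m$ and $B^*\delta_m$, $m\in\Z$, form an
orthonormal basis of eigenvectors of $T$. For some $R$, those with index $m$ are
supported in the cells $[m-R,m+R]$. Call $c$ a cut if $V=0$ on all cells of
$[c-R,c+R]$. Cuts occur infinitely often in both directions. If $m\le c<m'$,
the supports of basis vectors with indices $m$ and $m'$ can meet only in
$[c-R,c+R]$. So $V$, $1-Q_0$, and $Q_v$ for $v\ne0$ have no matrix elements
between them. The required subspaces are spanned by the basis vectors with
$c<m\le c'$, for consecutive cuts $c,c'$.

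Since the laws are atomic, only countably many matrices arise as restrictions
of $H$.
\end{proof}

To count degenerate states we use dimension per cell, in the sense of von
Neumann. A random operator is \emph{covariant} if, for some $L\ge1$, shifting
the random variables by $L$ cells conjugates it by $S^L$. A random closed
subspace $\cK\subset\ell^2(\Z;\C^r)$ is covariant if its projection $\Pi_\cK$
is. Its \emph{density} is
\begin{equation}
 \rho(\cK) \ := \ \frac1L\sum_{x=1}^L\E\,\tr\,\Pi_\cK(x,x)\;.
\end{equation}
The density is monotone, and it is additive over orthogonal sums. For a bounded
covariant operator $X$,
\begin{equation}\label{eq:ranknullity}
 \rho\big(\overline{X\cK}\big) \ = \ \rho(\cK)-\rho(\cK\cap\ker X)\;.
\end{equation}
Indeed, the partial isometry $Y$ in the polar decomposition of $X\Pi_\cK$ is
covariant, and the densities of the ranges of $YY^*$ and $Y^*Y$ both equal
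$L^{-1}\sum_{x=1}^L\sum_y\E\|Y(x,y)\|_{\rm HS}^2$. Taking $X=\Pi_\cL$ gives
\begin{equation}\label{eq:index}
 \rho(\cK\cap\cL^\perp)-\rho(\cL\cap\cK^\perp) \ = \ \rho(\cK)-\rho(\cL)\;.
\end{equation}
We call a subspace \emph{local} if its finitely supported elements are dense in
it. By Lemma~\ref{lem:cage}, the eigenspaces of $H$ are local when $T\in\cF_o$.

\section{A level splitting principle}\label{sec:splitting}

Every member of the dense set $\cF_o$ is localized in the strongest possible
sense. Our main result is that a generic member of $\cF$ is not localized at
all.

\begin{thm}\label{thm:main}
In either case {\rm (I)} or {\rm (II)}, let $\mu$ be admissible. Then for
generic $T\in\cF$ the operator $H=T+V$ almost surely has purely singular
continuous spectrum.

Moreover, among all pairs $(T,\mu)$, with $T\in\cF$ and $\mu_i$ arbitrary
probability measures on $\overline\R$, those for which the spectrum is almost
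surely purely singular continuous form a $G_\delta$ set.
\end{thm}

{\noindent\bf Remarks:}
\begin{itemize}
\item Spaces of probability measures carry the topology of weak convergence.
\item There is no condition on the energy or on the strength of the disorder,
and $g$ may decay arbitrarily fast.
\item By the RAGE theorem, every initial state leaves every bounded region in
time average. Dynamical localization therefore fails in every energy interval
which carries spectral mass.
\end{itemize}

We first express the conclusion through semicontinuous functions. For a measure
$\nu$ on $\R$ of mass at most one and a compact interval $I$, let
\begin{equation}
 f_I(\nu):=\sum_{E\in I}\nu(\{E\})^2\;,\qquad
 h_I(\nu):=\int_I\Big(\frac{d\nu_{\rm ac}}{dE}\Big)^{1/2}dE\;.
\end{equation}
Let $\nu_i$ be the spectral measure of $H$ at the site $(0,i)$, which is zero if
that site is deleted, and put
\begin{equation}
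 F_I(T,\mu):=\sum_{i=1}^q\E\,f_I(\nu_i)\;,\qquad
 G_I(T,\mu):=\sum_{i=1}^q\E\,h_I(\nu_i)\;.
\end{equation}
By stationarity, the spectrum is almost surely purely singular continuous if and
only if $F_I=G_I=0$ for all $I=[-m,m]$, $m\in\N$.

\begin{lem}\label{lem:usc}
The functions $f_I$ and $h_I$ are upper semicontinuous under vague convergence.
The functions $F_I$ and $G_I$ are upper semicontinuous in $(T,\mu)$.
\end{lem}

\begin{proof}
The number $f_I(\nu)$ is the $\nu\otimes\nu$ measure of a compact set, the
diagonal of $I\times I$. For $h_I$ we use the variational formula for the
Hellinger integral,
\begin{equation*}
 2h_I(\nu) \ = \ \inf_{u\in C(I),\,u>0}
 \Big(\int_Iu\,d\nu+\int_I\frac{dE}{u}\Big)\;.
\end{equation*}
This proves the first statement.

Let $D=(V-z)^{-1}$, which vanishes on deleted sites. For
$\operatorname{Im}z>\|T\|$ we have $(H-z)^{-1}=\sum_{k\ge0}(-DT)^kD$. Hence the
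Stieltjes transform of $\nu_i$, and with it $\nu_i$ in the vague topology,
depends continuously on $(T,V)$ when $V$ is given the product topology. If
$\mu^{(k)}\to\mu$, the corresponding potentials can be coupled so as to converge
almost surely at each site. Fatou's lemma gives the second statement.
\end{proof}

The next lemma is the main tool. A single non-random convolution has to couple
almost all of a random family of states, wherever they happen to lie. This can
be arranged because a triangular Toeplitz matrix with strongly graded entries
has no accidental cancellations in its minors.

\begin{lem}\label{lem:rank}
Let $\cA,\cB\subset\ell^2(\Z)$ be local subspaces which are covariant under all
shifts of an i.i.d.\ family of variables, and let $\eta>0$. For all large $L$
and almost every $s>0$, the operator
\begin{equation}\label{eq:w}
 w \ = \ \sum_{m=0}^Ls^{\,m(2L-m)}\,S^m
\end{equation}
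satisfies
$\rho\big(\overline{\Pi_\cA w\cB}\big)\ge\min\{\rho(\cA),\rho(\cB)\}-\eta$.
\end{lem}

\begin{proof}
We prove the bound with $3\eta$ in place of $\eta$. Put
$r=\min\{\rho(\cA),\rho(\cB)\}-\eta$. We may assume $r>2\eta$.

\smallskip\noindent\emph{Endpoints.}
Let $\cA[x,y]$ be the space of elements of $\cA$ supported in $[x,y]$. Locality
implies that $\E\|\Pi_{\cA[-j,j]}\delta_0\|^2$ increases to $\rho(\cA)$ as
$j\to\infty$. Since
\begin{equation*}
 \E\dim\cA[1,\ell] \ \ge \ (\ell-2j)\,\E\|\Pi_{\cA[-j,j]}\delta_0\|^2\;,
\end{equation*}
we can fix $\ell$ with $\E\dim\cA[1,\ell]\ge r\ell$, and likewise for $\cB$.
Define
\begin{equation*}
 a_x=\Pi_{\cA[x-\ell+1,\,x]}\,\delta_x\;,\qquad
 b_y=\Pi_{\cB[y,\,y+\ell-1]}\,\delta_y\;,
\end{equation*}
and let $X=\{x:a_x\ne0\}$, $Y=\{y:b_y\ne0\}$. For $x\in X$ the support of $a_x$
ends exactly at $x$. For $y\in Y$ the support of $b_y$ begins exactly at $y$. By
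Gaussian elimination $\cA[1,\ell]$ has a basis with distinct right endpoints,
and these endpoints belong to $X$. So $X$, and similarly $Y$, is a stationary
ergodic set of density at least $r$.

Let $k=\lfloor(r-\eta)L\rfloor$. By the ergodic theorem, with probability
tending to one as $L\to\infty$, both $|Y\cap[1,u]|$ and $|X\cap(L-u,L]|$ are at
least $ru-\eta L/4$ for all $0\le u\le L$. In this event we call the block
$[1,L]$ \emph{good}. Let $y_1<\dots<y_k$ be the first $k$ points of $Y$ in the
block, and $x_1<\dots<x_k$ the last $k$ points of $X$. Then
\begin{equation*}
 y_i\le\frac{i+\eta L/4}{r}+1\;,\qquad x_i\ge L-\frac{k-i+1+\eta L/4}{r}\;.
\end{equation*}
For large $L$ it follows that $x_i\ge y_i+\ell$ for all $i$. In particular, all
the $a_{x_i}$ and $b_{y_i}$ are supported in the block.

\smallskip\noindent\emph{A determinant.}
The function $\phi(m)=m(2L-m)$ is strictly increasing and strictly concave on
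$[0,L]$. The entry $M_{ij}=\ip{a_{x_i},w\,b_{y_j}}$ vanishes if $x_i<y_j$.
Otherwise it is a polynomial in $s$ of degree exactly $\phi(x_i-y_j)$. Suppose a
permutation $\pi$ gives a non-zero term of $\det M$ and has an inversion,
$i<i'$ with $\pi(i)>\pi(i')$. Undoing the inversion replaces $x_i-y_{\pi(i)}$
and $x_{i'}-y_{\pi(i')}$ by two numbers which lie strictly between them and have
the same sum. This gives a non-zero term of strictly larger degree. The diagonal
term is non-zero, and is therefore the only term of top degree. Thus $\det M$ is
a non-zero polynomial in $s$.

Make the same construction in each block $jL+[1,L]$, $j\in\Z$. By Fubini's
theorem, for almost every $s$ the matrices $M$ of all good blocks are almost
surely invertible.

\smallskip\noindent\emph{Counting.}
Let $\cB_o\subset\cB$ be the closed span of the vectors $b_{y_i}$ from all good
blocks. Its density is $k/L$ times the probability that a block is good, which
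is at least $r-2\eta$ for large $L$. Let $\cN=\cB_o\cap\ker(\Pi_\cA w)$. The
values of $wb$ on a block depend only on the values of $b$ on that block and the
preceding one. So if $b\in\cN$ vanishes on a block, it vanishes on the next: by
the invertibility of $M$ if the next block is good, and trivially otherwise.
Hence the restrictions of the elements of $\cN$ to any number of consecutive
blocks form a space of dimension at most $L$. The trace of $\Pi_\cN$ over these
blocks is then at most $L$, so $\rho(\cN)=0$. Eq.~\eqref{eq:ranknullity} gives
$\rho(\overline{\Pi_\cA w\cB})\ge\rho(\cB_o)\ge r-2\eta$.
\end{proof}

From now on an admissible $\mu$ is fixed and omitted from the notation. In case
(II) the perturbation in eq.~\eqref{eq:deform} connects one flat band only to
the other, so common eigenvectors of $T$ and $V$ need separate attention. Their
total density is
\begin{equation}\label{eq:N}
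 N(T) \ := \ \sum_v\Big[\rho(\Ran T\cap\Ran Q_v)+\rho(\ker T\cap\Ran Q_v)\Big]\;,
\end{equation}
where $v$ runs over the atoms of $\mu_1$ and $\mu_2$. In case (I) we set $N=0$.

\begin{lem}\label{lem:common}
$N$ is upper semicontinuous on $\cF$ and vanishes for generic $T$.
\end{lem}

\begin{proof}
Consider case (II), and write $Q=Q_v$. The operators $(QTQ)^k$ decrease to the
projection onto $\Ran T\cap\Ran Q$. The density of this space is thus an infimum
of continuous functions of $T$. The map $T\mapsto1-T$, which exchanges $A$ and
$B$, is an isometry of $\cF$ onto itself and exchanges the two terms in
eq.~\eqref{eq:N}. Each term is bounded by $\rho(\Ran Q_v)$, which is summable.
So $N$ is upper semicontinuous. By Baire's theorem it remains to show, for fixed
$v$ and $T\in\cF_o$, that arbitrarily small perturbations make
$\rho(\Ran T\cap\Ran Q)$ arbitrarily small.

Let $\cK=\Ran T\cap\Ran Q$ and $\cL=\ker T\cap\ker Q$. These spaces are local by
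Lemma~\ref{lem:cage}. Since $\rho(\ker T)=1$, eqs.~\eqref{eq:index} and
\eqref{eq:half} give
\begin{equation*}
 \rho(\cL)-\rho(\cK) \ = \ 1-\rho(\Ran Q) \ \ge \ 0\;.
\end{equation*}
Apply Lemma~\ref{lem:rank} to the isometric images $\cA=A\cK$ and $\cB=B\cL$. We
obtain $w$ such that
\begin{equation*}
 \cK' \ := \ \{\psi\in\cK:\ \Pi_\cB w^*A\psi=0\}
\end{equation*}
has density at most $\eta$, because $A\cK'=\cA\ominus\overline{\Pi_\cA w\cB}$.

Take $T_\eps$ from Lemma~\ref{lem:deform}. Let $\delta$ be the unit vector at a
site, and $\psi_\eps$ its projection onto $\Ran T_\eps\cap\Ran Q$. Then
$B\psi_\eps=\eps w^*A\psi_\eps+O(\eps^2)$. For $\chi\in\cL$ we have
$\ip{B\chi,B\psi_\eps}=\ip{\chi,\psi_\eps}=0$, and so
$\Pi_\cB w^*A\psi_\eps=O(\eps)$. Hence every weak limit point $\psi$ of
$\psi_\eps$ lies in $\cK'$. If $\|\psi_\eps\|^2=\ip{\delta,\psi_\eps}\to c$
along the same sequence, then
\begin{equation*}
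 c \ = \ \ip{\delta,\psi} \ \le \ \|\Pi_{\cK'}\delta\|\,\sqrt c\;.
\end{equation*}
Thus $\limsup\|\psi_\eps\|^2\le\|\Pi_{\cK'}\delta\|^2$. By Fatou's lemma,
$\limsup\rho(\Ran T_\eps\cap\Ran Q)\le\eta$.
\end{proof}

We can now prove the precise form of eq.~\eqref{eq:intro}.

\begin{prop}\label{prop:split}
Let $T\in\cF_o$ and $\eta>0$. There are $T_n\in\cF_o$ with $\|T_n-T\|_g\to0$
such that, for every compact interval $I$,
\begin{equation}\label{eq:split}
 \limsup_{n\to\infty}F_I(T_n) \ \le \ \tfrac12F_I(T)+N(T)+2\eta\;.
\end{equation}
\end{prop}

\begin{proof}
We shall add a very weak hopping over distances close to $n$. For large $n$ the
chain then looks locally like a stack of independent chains, each coupled to its
two neighbors. We study the stack first.

\smallskip\noindent\emph{Step 1: the stack.}
Let $V^{(j)}$, $j\in\Z$, be independent copies of $V$, and let
$\bH=\bigoplus_j(T+V^{(j)})$. Given $w$, define
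\begin{equation*}
 (\bW\varphi)_j \ = \ A^*wB\,\varphi_{j-1}+B^*w^*A\,\varphi_{j+1}\;.
\end{equation*}
For $E\in\cE$ let $\cK_j=\ker(T+V^{(j)}-E)$. Let $\Pi_E$ be the projection onto
$\ker(\bH-E)=\bigoplus_j\cK_j$, and $J_E$ the compression of $\bW$ to this
space. Thus
\begin{equation}\label{eq:J}
 (J_E\varphi)_j=C_{j-1}\varphi_{j-1}+C_j^*\varphi_{j+1}\;,\qquad
 C_j:=\Pi_{\cK_{j+1}}A^*wB:\ \cK_j\to\cK_{j+1}\;.
\end{equation}
Put $\kappa_E=\rho(\ker C_0)$, the kernel being taken in $\cK_0$. We claim that
$w$ can be chosen so that
\begin{equation}\label{eq:kappa}
 \sum_{E\in\cE}\kappa_E \ \le \ N(T)+2\eta\;.
\end{equation}

The spaces $\cA=\overline{A\cK_1}$ and $\cB=\overline{B\cK_0}$ are local. By
eq.~\eqref{eq:ranknullity} each has density at least $\rho(\cK_0)-N_E$, where
\begin{equation*}
 N_E \ := \ \rho(\cK_0\cap\ker A)+\rho(\cK_0\cap\ker B)\;.
\end{equation*}
In case (I), $N_E=0$. In case (II), $\cK_0\cap\ker A=\ker T\cap\Ran Q_E$ and
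$\cK_0\cap\ker B=\Ran T\cap\Ran Q_{E-1}$. In both cases $\sum_EN_E\le N(T)$. The
operator $\Pi_{\cK_1}A^*$ is injective on $\cA$ and vanishes on $\cA^\perp$.
Using eq.~\eqref{eq:ranknullity} twice, we get
\begin{equation*}
 \kappa_E \ = \ \rho(\cK_0)-\rho\big(\overline{C_0\cK_0}\big)
 \ = \ \rho(\cK_0)-\rho\big(\overline{\Pi_\cA w\cB}\big)\;.
\end{equation*}
Choose a finite set $\cE_o\subset\cE$ such that the eigenspaces with
$E\notin\cE_o$ have total density at most $\eta$. By Lemma~\ref{lem:rank}, a
single $w$ gives $\kappa_E\le N_E+\eta/|\cE_o|$ for all $E\in\cE_o$. This proves
eq.~\eqref{eq:kappa}. We fix this $w$.

\smallskip\noindent\emph{Step 2: the atoms of $J_E$.}
Let $\delta_i$ be the unit vector at the site $(0,i)$ of the layer $j=0$, or zero
if this site is deleted. Let $\nu_i$ be its spectral measure for $\bH$, and let
$\sigma_{E,i}$ be the spectral measure of $\Pi_E\delta_i$ for $J_E$. The mass of
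$\sigma_{E,i}$ is $\nu_i(\{E\})$. Multiplication by $(-1)^j$ anticommutes with
$J_E$ and fixes $\Pi_E\delta_i$. So $\sigma_{E,i}$ is even, and no point other
than $0$ carries more than half of its mass. Therefore
\begin{equation}\label{eq:even}
 \sum_e\sigma_{E,i}(\{e\})^2 \ \le \
 \tfrac12\,\nu_i(\{E\})^2+\sigma_{E,i}(\{0\})\;.
\end{equation}

We show next that
\begin{equation}\label{eq:zero}
 \zeta_E \ := \ \sum_i\E\,\sigma_{E,i}(\{0\}) \ \le \ \kappa_E\;.
\end{equation}
Let $\cZ_m$ be the closure of the set of restrictions of elements of $\ker J_E$
to the layers $1,\dots,m$. It is a covariant subspace of $\ell^2(\Z;\C^{qm})$.
The compression of $\Pi_{\ker J_E}$ to these layers lies between $0$ and
$\Pi_{\cZ_m}$. As the layers are i.i.d., this gives $m\zeta_E\le\rho(\cZ_m)$. By
eq.~\eqref{eq:J}, an element $\varphi$ of $\cZ_m$ is determined by
$\varphi_{m-1}$, $\varphi_m$, and the projections of $\varphi_j$ onto $\ker C_j$
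for $j\le m-2$. Eq.~\eqref{eq:ranknullity} then yields
$\rho(\cZ_m)\le2q+m\kappa_E$. Letting $m\to\infty$ proves eq.~\eqref{eq:zero}.

\smallskip\noindent\emph{Step 3: from the stack to the chain.}
Apply Lemma~\ref{lem:deform} to $S^nw$, and write
$W_n=A^*S^nwB+B^*w^*S^{-n}A$. For $0<\eps_n<1/n$ small enough we obtain
$T_n\in\cF_o$ with
\begin{equation*}
 \|T_n-T\|_g\le1/n\;,\qquad\|T_n-T-\eps_nW_n\|\le\eps_n/n\;.
\end{equation*}
For $-n/2<x\le n/2$, identify the cell $x+jn$ of the chain with the cell $x$ of
layer $j$. This embeds $\ell^2(\Z;\C^q)$ in the Hilbert space of the stack. It
also defines a potential $V_n(x+jn,i)=V^{(j)}(x,i)$, which has the same law as
$V$. Let $H_n=T_n+V_n$, and let $\nu_{n,i}$ be its spectral measure at the site
$(0,i)$.

Fix a realization for which Lemma~\ref{lem:cage} holds in every layer. For
$E\in\cE$ and $z\notin\R$, put
\begin{equation*}
 \varphi_n \ = \ \eps_n\,(H_n-E-\eps_nz)^{-1}\delta_i\;,\qquad
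 \|\varphi_n\|\le1/|\operatorname{Im}z|\;.
\end{equation*}
Let $\chi$ be a finitely supported function on the undeleted sites of the stack.
For large $n$, the operators $T+V_n$ and $W_n$ act on $\chi$ exactly as $\bH$ and
$\bW$ do. Hence
\begin{equation}\label{eq:tested}
 \ip{(\bH-E)\chi,\varphi_n}+\eps_n\ip{(\bW-\bar z)\chi,\varphi_n}
 \ = \ \eps_n\ip{\chi,\delta_i}+o(\eps_n)\;.
\end{equation}
Let $\varphi$ be a weak limit point of $\varphi_n$. We let $\chi$ run through a
basis of finitely supported eigenvectors of $\bH$. If the eigenvalue of $\chi$ is
not $E$, eq.~\eqref{eq:tested} gives $\ip{\chi,\varphi}=0$. So
$\varphi\in\Ran\Pi_E$. If the eigenvalue is $E$, the first term vanishes exactly,
and we may divide by $\eps_n$. The result is $(J_E-z)\varphi=\Pi_E\delta_i$. It
follows that
\begin{equation}\label{eq:zoom}
 \int\frac{\nu_{n,i}(dE')}{(E'-E)/\eps_n-z} \ = \ \ip{\delta_i,\varphi_n}
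 \ \longrightarrow \ \int\frac{\sigma_{E,i}(de)}{e-z}\;.
\end{equation}

Fix $K>\|\bW\|$. By eq.~\eqref{eq:zoom}, the restriction of $\nu_{n,i}$ to the
window $E+\eps_n[-K,K]$, rescaled to $[-K,K]$, converges weakly to
$\sigma_{E,i}$. The masses of the $\sigma_{E,i}$, $E\in\cE$, add up to
$\|\delta_i\|^2$, which is the whole mass of $\nu_{n,i}$. So for large $n$,
finitely many windows carry all but an arbitrarily small part of $\nu_{n,i}$.
These windows are eventually disjoint, and those with $E\notin I$ eventually miss
$I$. The first statement of Lemma~\ref{lem:usc} and eq.~\eqref{eq:even} now give
\begin{equation*}
 \limsup_{n\to\infty}f_I(\nu_{n,i}) \ \le \
 \sum_{E\in\cE\cap I}\ \sum_e\sigma_{E,i}(\{e\})^2 \ \le \
 \tfrac12f_I(\nu_i)+\sum_{E\in\cE}\sigma_{E,i}(\{0\})\;.
\end{equation*}
Sum over $i$ and take expectations. Fatou's lemma, with eqs.~\eqref{eq:zero} and
\eqref{eq:kappa}, yields eq.~\eqref{eq:split}.
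\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The zero set of a non-negative upper semicontinuous function is a $G_\delta$. So
the second statement follows from Lemma~\ref{lem:usc}.

Fix an admissible $\mu$ and an interval $I=[-m,m]$. By Lemma~\ref{lem:cage},
$G_I$ vanishes on the dense set $\cF_o$, and hence generically.

An upper semicontinuous function on a complete metric space is continuous at a
generic point. In view of Lemma~\ref{lem:common}, a generic $T_*\in\cF$ is
therefore a point of continuity of $F_I$ with $N(T_*)=0$. Take $T^{(k)}\in\cF_o$
converging to $T_*$. Then $N(T^{(k)})\to0$ by upper semicontinuity.
Proposition~\ref{prop:split} provides $\widetilde T^{(k)}$, within distance $1/k$
of $T^{(k)}$, such that
\begin{equation*}
 F_I(\widetilde T^{(k)}) \ \le \ \tfrac12F_I(T^{(k)})+N(T^{(k)})+1/k\;.
\end{equation*}
In the limit $F_I(T_*)\le\frac12F_I(T_*)$, so $F_I(T_*)=0$. Intersecting over $m$
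finishes the proof.
\end{proof}

A few comments on the hypotheses and on the argument are in order.
\begin{enumerate}
\item Condition \eqref{eq:half} is necessary. If it fails at $v$, then
$\ker T\cap\Ran Q_v$ has positive density for every $T\in\cF$, by
eq.~\eqref{eq:index}. Hence $v$ is an eigenvalue of $H$.
\item No lower bound on $\eps_n$ enters Step 3, because the degeneracy of the
eigenvalues is exact. This is the reason why $g$ is arbitrary.
\item Lemma~\ref{lem:rank} and Step 2 bound a density by showing that solutions
are determined by few data. This idea is borrowed from Delyon and Souillard
\cite{DeS}.
\end{enumerate}

\section{Examples and Applications}\label{sec:examples}

We write $\cF^{\rm I}$ and $\cF^{\rm II}$ for the space $\cF$ in the two cases.
In case (II), numbering the sites consecutively turns $T$ into a real symmetric
matrix on $\ell^2(\Z)$ of period two. Since $g$ is at our disposal, its entries
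can be made to decay at any prescribed rate.

\subsection{Quantum percolation on the line}
Take $\mu_1=p\,\delta_0+(1-p)\,\delta_\infty$ in case (I). This is the lattice
version of Lifshitz's model \cite{Li} of identical impurities at random
positions. Theorem~\ref{thm:main} reads as follows.

\begin{cor}
Let $0<p<1$, and let $\Gamma\subset\Z$ contain each site independently with
probability $p$. For generic $T\in\cF^{\rm I}$, the matrix
$\big(t(x-y)\big)_{x,y\in\Gamma}$ almost surely has purely singular continuous
spectrum on $\ell^2(\Gamma)$.
\end{cor}

The coefficients in eq.~\eqref{eq:w} are positive. So the proof, and with it the
corollary, remains valid within the closed cone of hoppings with $t(n)\ge0$.

\subsection{The Anderson model with translation invariant hopping}
Deleted sites can be replaced by rare high barriers.

\begin{cor}
For generic $T\in\cF^{\rm I}$ there is a law with support $\N$ such that, for $V$
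i.i.d.\ with this law, $T+V$ almost surely has purely singular continuous
spectrum on $\ell^2(\Z)$. In particular, $T$ can be taken arbitrarily close in
$\|\cdot\|_g$ to the nearest neighbor Laplacian.
\end{cor}

\begin{proof}
Admissible laws are dense among the probability measures on the compact set
$\N\cup\{\infty\}$. By the two statements of Theorem~\ref{thm:main}, the spectrum
is almost surely purely singular continuous for a generic pair $(T,\mu)$. A
generic $\mu$ charges every point of $\N$ and does not charge $\infty$. The
Kuratowski--Ulam theorem \cite{Ox} completes the proof.
\end{proof}

\subsection{Bounded potentials at large disorder}
For every $T\in\cF^{\rm II}$ with exponential decay, and every law on $[0,1]$
with a bounded density, $T+\lambda V$ has pure point spectrum once $\lambda$ is
large \cite{AM}. The assumption on the law cannot be dropped, and it cannot be
weakened to the absence of atoms.

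\begin{cor}
For generic $T\in\cF^{\rm II}$ the following hold.
\begin{enumerate}
\item Let $V$ be i.i.d., equal to $0$ or $1$ with probability $\frac12$. Almost
surely, $T+\lambda V$ has purely singular continuous spectrum for every real
$\lambda\ne0$.
\item There is a law without atoms, with support $[0,1]$, such that for $V$
i.i.d.\ with this law the same is true for every rational $\lambda\ne0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Theorem~\ref{thm:main} gives the claim for $\lambda=1$. Since $T$ and $V$ are
both projections, $H_\lambda=T+\lambda V$ satisfies
\begin{equation}
 \gamma_\lambda(H_\lambda) \ = \ 1-(T-V)^2\;,\qquad
 \gamma_\lambda(E):=\frac{(E-1)(E-\lambda)}{\lambda}\;.
\end{equation}
The operator $1-(T-V)^2$ does not depend on $\lambda$. Like the spectral map of
\cite{SA}, the function $\gamma_\lambda$ preserves the spectral type, because it
preserves countable sets and Lebesgue null sets in both directions.

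(2) Let $\mu_1=\mu_2$ range over the laws on $[0,1]$. The finitely supported laws
with an atom at $0$ and no atom heavier than $\frac12$ are dense, and for them
the law of $\lambda V$ is admissible. So for each rational $\lambda\neq0$ the
conclusion holds for a generic pair $(T,\mu)$. A generic law has full support and
no atoms. Apply the Kuratowski--Ulam theorem again.
\end{proof}

Here $T$ alone has pure point spectrum, and it is the disorder which makes the
spectrum continuous. Delocalization of flat bands by disorder has been observed
numerically in three dimensions \cite{GNM}.

\subsection{Failure of band edge localization}
Finally, the clean operator need not have flat bands, and the atomic law may be
arbitrary.

\begin{cor}
Let $V$ be i.i.d.\ on the sites of $\Z\times\{1,2\}$, with a purely atomic law
$\mu_o$ on $\R$ which is not a point mass. There is a hopping operator $T$ with
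$\|T\|_g<\infty$ and purely absolutely continuous spectrum, such that $T+V$
almost surely has purely singular continuous spectrum. The lower band of $T$ has
a unique, non-degenerate minimum, and the upper band has a unique,
non-degenerate maximum.
\end{cor}

\begin{proof}
We may assume $g(n)\le e^{-n}$. Let $v_1\ne v_2$ be atoms of $\mu_o$, and let
$D=\operatorname{diag}(v_1,v_2)$. The potential $V-D$ has laws
$\mu_i=\mu_o(\cdot+v_i)$. They are admissible, since $v+v_1\ne v+v_2$ for all
$v$. The unitary
\begin{equation*}
 U \ = \ \frac12\begin{pmatrix}1+S&1-S\\1-S&1+S\end{pmatrix}
\end{equation*}
defines a projection $P^o\in\cF_o$, a form of the Creutz ladder \cite{Cr}. The
upper left entry of its Fourier symbol is $P^o_{11}(\theta)=\cos^2(\theta/2)$. By
Theorem~\ref{thm:main} there is $P\in\cF^{\rm II}$, as close to $P^o$ as we wish,
such that $P+(V-D)$ almost surely has purely singular continuous spectrum. Put
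$T=P-D$.

The symbol $P(\theta)$ is an analytic family of projections of rank one. Hence
\begin{equation*}
 \tr T(\theta)=1-v_1-v_2\;,\qquad
 \det T(\theta)=v_1v_2-v_1+(v_1-v_2)\,P_{11}(\theta)\;.
\end{equation*}
The function $P_{11}$ is $C^2$-close to $\cos^2(\theta/2)$. So the determinant is
not constant, and it has a unique, non-degenerate minimum. As the trace is
constant, neither of the analytic eigenvalue branches of $T(\theta)$ is constant.
The spectrum of $T$ is therefore absolutely continuous. The formula
$\frac12\big(\tr\pm\sqrt{\tr^2-4\det}\,\big)$ for the eigenvalues gives the
statement about the band edges.
\end{proof}

Thus a Bernoulli potential on all sites may fail to produce a single localized
state, even near a non-degenerate band edge. Our examples are obtained by
category and are not explicit, and those with bounded potentials have two sites
per period. We do not know whether localization can fail when the potential is
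bounded and the hopping is both exponentially decaying and fully translation
invariant.

\end{document}
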